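\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title[Hodge spectrum and multiplicity]{The Hodge spectrum and the
multiplicity of a reduced plane curve singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the M\"obius inverses of the Fourier coefficients of the
Hodge spectrum of a plane curve singularity as sums over the edges of
its resolution graph. We deduce that two reduced germs with the same
spectrum have the same multiplicity when both have finite monodromy,
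when both are Newton non-degenerate, or when one of them has at most
two branches or only rupture divisors of large multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge spectrum, introduced by Steenbrink \cite{ste}, is one of the
main discrete invariants of an isolated hypersurface singularity. Its
part in the interval $(0,1)$ consists of the jumping numbers of the
multiplier ideals, each counted with the dimension of the corresponding
jump \cite{bu}. It is natural to ask whether the spectrum determines the
multiplicity. The analogous question for the embedded topological type
is Zariski's multiplicity problem, to which a negative answer in four
variables has recently been given \cite{oai}.

For an irreducible plane curve the spectrum is known explicitly
\cite{sai}, and the jumping numbers determine the equisingularity class
\cite{ja}. Reducible curves behave differently. Their topology is not
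determined by the jumping numbers \cite{tuc}, by the spectral pairs
\cite{sss}, or even by the integral Seifert form \cite{dm}. A'Campo's
formula \cite{ac} recovers the multiplicity from the eigenvalues of the
monodromy as long as the number of tangent lines is known to be
different from two. With two tangent lines, the first exceptional
divisor disappears from that formula and the eigenvalues do not suffice.

Kerner \cite[Cor.~5.1]{ker} states that the spectrum determines the
multiplicity of every reduced plane curve germ. His argument expands the
spectrum in terms of the spectra of certain basic germs, and relies on
the linear independence of the latter. As we understand it, the basic
germs are $(x^p+y^p)(y^q+x^{2q})$. Their spectra are linearly dependent:
Proposition \ref{EX} gives a relation among five of them, in which the
germ of smallest multiplicity is expressed through the others. We
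therefore regard the question as open, and we use no result of
\cite{ker}.

In this paper we answer it affirmatively for germs with finite
monodromy, for Newton non-degenerate germs, for germs with two branches,
and for germs whose rupture divisors have large multiplicity (Theorem
\ref{MAIN}). We do not settle it for arbitrary germs. Our tool is a
sequence of numbers $L(t)$ obtained from the Fourier coefficients of the
spectrum by M\"obius inversion. Theorem \ref{TRACE} computes $L(t)$ from
a resolution and shows that it is positive below the multiplicity. At
the multiplicity, the first exceptional divisor adds a negative term,
whatever the number of tangent lines. Theorem \ref{INT} rewrites the
formula as an integral, which allows us to compare two germs.

Fourier transforms of signature functions of torus knots appear in
\cite{bor}. Our pairing of the two ends of an edge is similar to the use
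of Dedekind reciprocity in the computation of average signatures
\cite{bs}. The numerical data that we attach to the edges are standard
in the study of the valuative tree \cite{fj}.

Section 2 contains the notation and the statements, and Section 3 the
proofs.

\section{Results}

By a \emph{germ} we mean a reduced element $f\in\C\{x,y\}$ of
multiplicity $m\geq2$. For a rational number $0<\alpha<1$, put
\[
n_\alpha=\dim_\C \J(f^{\alpha-\varepsilon})/\J(f^\alpha),
\qquad 0<\varepsilon\ll1,
\]
where $\J$ denotes the multiplier ideal. By \cite{bu}, $n_\alpha$ is the
multiplicity of $\alpha$ in the spectrum $\Sp(f)$, normalized to lie in
$(0,2)$ and to be symmetric about $1$. Two germs are \emph{isospectral}
if they have the same $n_\alpha$ for all $0<\alpha<1$.

Let $X\to(\C^2,0)$ be the minimal sequence of point blow-ups after which
the strict transform of $f=0$ is smooth and the total transform has
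simple normal crossings. Its dual tree $\Gamma$ has a vertex $v$ for
each component $E_v$ of the total transform. The vertices of the strict
transforms of the branches are called \emph{arrows}, and the others are
\emph{exceptional}. The \emph{root} $o$ corresponds to the first
blow-up. Let $N_v$ and $\beta_v$ be the orders of $f$ and of the maximal
ideal along $E_v$, and let $\delta_v$ be the valence of $v$. Thus
$(N_o,\beta_o)=(m,1)$, and $(N_v,\beta_v)=(1,0)$ for an arrow. A
\emph{rupture vertex} is one with $\delta_v\geq3$.

The following is the main theorem of the paper.

\begin{theo}\label{MAIN}
Two isospectral germs have the same multiplicity and the same number of
tangent lines in each of the following cases.
\begin{itemize}
\item[(a)] For both germs, the monodromy on the first homology of the
Milnor fibre has finite order.
\item[(b)] Both germs are Newton non-degenerate, or one of them has at
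most two branches.
\item[(c)] For one of the germs, $N_v$ is more than $400$ times its
multiplicity at every rupture vertex $v$.
\end{itemize}
\end{theo}

We have not tried to optimize the constant in (c). The spectral pairs
determine the Jordan form of the monodromy. Hence, by (a), a germ with
finite monodromy has the same multiplicity as any germ with the same
spectral pairs.

The proof rests on the following invariants of the spectrum.

\begin{de}
Let $\mu$ be the M\"obius function. For an integer $t\geq2$, set
\[
L(t)=\frac{2\pi}{t^2}\sum_{s\mid t}\mu(t/s)\,s
\sum_{0<\alpha<1}n_\alpha\sin(2\pi s\alpha).
\]
\end{de}

Orient every edge $e=(v,w)$ of $\Gamma$ away from the root, and put
\[
P_e(t)=\{(i,j)\in\Z^2\mid \gcd(i,j)=1,\ iN_v+jN_w=t\}.
\]

\begin{theo}\label{TRACE}
For every germ and every integer $t\geq2$,
\[
L(t)=\sum_{N_v=t}E_v^2-\sum_e\
\sum_{\substack{(i,j)\in P_e(t)\\ ij\neq0}}\frac1{ij}.
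\]
In particular, $L(t)>0$ whenever $2\leq t<m$.
\end{theo}

For an edge $e=(v,w)$, define
\begin{gather*}
c_e=\gcd(\beta_v,\beta_w),\qquad p_e=\beta_v/c_e,\qquad
q_e=\beta_w/c_e,\qquad d_e=\gcd(N_v,N_w),\\
k_e=p_eN_w-q_eN_v,\qquad I_e=[N_v/p_e,\,N_w/q_e),\\
H_e(t)=\{ip_e+jq_e\mid (i,j)\in P_e(t)\}.
\end{gather*}
We call $k_e$ the \emph{weight} of $e$. If $w$ is an arrow, then $k_e=1$
and $I_e=[N_v,\infty)$. A \emph{strand at level $z$} is an edge $e$ with
$z\in I_e$. For $0<\tau<1$, $h\in\Z$ and $H\subseteq\Z$, write
\[
\omega_h=\frac1{(h-\tau)^2},\qquad \omega(H)=\sum_{h\in H}\omega_h,
\qquad
\Phi_{f,t}(\tau)=\sum_{e:\ t/\tau\in I_e}\frac{k_e}{t}\,\omega(H_e(t)).
\]

\begin{theo}\label{INT}
Let $f$ be a germ of multiplicity $m$. Then
\[
L(t)=\int_0^1\Phi_{f,t}\,d\tau\quad(2\leq t<m),\qquad
L(m)=-1+\int_0^1(\Phi_{f,m}-\omega_1)\,d\tau .
\]
\end{theo}

Our last statement contains the relation mentioned in the introduction,
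together with two examples that delimit Theorem \ref{MAIN}. Put
$B_{p,q}=(x^p+y^p)(y^q+x^{2q})$, where a factor with exponent zero is
omitted.

\begin{prop}\label{EX}
\
\begin{enumerate}
\item $\Sp(B_{2,0})+2\Sp(B_{2,2})
=\Sp(B_{3,0})+\Sp(B_{4,0})+\Sp(B_{0,3})$.
\item The non-degenerate two-branch germs $x^{16}+x^2y^3+y^8$ and
$x^{16}+x^6y+y^8$ have multiplicities $5$ and $7$, and their monodromies
have the same characteristic polynomial.
\item The germs $(y^2-x^{13})(x^4-y^6)$ and
$(y^2-x^{12})((x^2-y^3)^2-xy^5)$ are isospectral. Their branches have
multiplicities $2,2,2$ and $1,1,4$, respectively.
\end{enumerate}
\end{prop}

\noindent\emph{Remark.} By (3), the jumping numbers of a curve, even
with their multiplicities, do not determine the equisingularity classes
of its branches. As far as we know, this question is due to Tucker
\cite{tuc}. The example moves a subtree between two vertices with the
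same $N_v$, in the manner of \cite{sss}.

\section{Proofs}

\subsection{Proof of Theorem \ref{TRACE}}

Let $\saw{\theta}=\theta-\lfloor\theta\rfloor-1/2$ for
$\theta\notin\Z$, and $\saw{\theta}=0$ for $\theta\in\Z$. Write
$w\sim v$ for adjacent vertices, and set
\[
Z_N=\sum_{v\text{ exceptional},\ N_v=N}(\delta_v-2).
\]
The next formula is classical (see \cite{ste,sss}); we include a short
proof.

\begin{lem}\label{spec}
For $0<\alpha<1$,
\begin{equation}\label{nalpha}
n_\alpha=\sum_{v:\ \alpha N_v\in\Z}
\Big(\frac{\delta_v}{2}-1+\sum_{w\sim v}\saw{\alpha N_w}\Big).
\end{equation}
Consequently, isospectral germs have the same numbers $Z_N$.
\end{lem}

\begin{proof}
Let $D=\sum N_vE_v$, and let $G$ be the sum of the $E_v$ with
$\alpha N_v\in\Z$. These curves are exceptional, so $D\cdot G=0$. Local
vanishing \cite[Th.~9.4.1]{la}, applied to the exponents $\alpha$ and
$\alpha-\varepsilon$, and Riemann--Roch on $G$ give
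\[
n_\alpha=\chi\big(\OO_G(K_X+G-\lfloor\alpha D\rfloor)\big)
=-\chi(\OO_G)+(\alpha D-\lfloor\alpha D\rfloor)\cdot G.
\]
Here $\chi(\OO_G)$ is the number of components of $G$ minus its number
of nodes. This yields \eqref{nalpha}. If $\alpha$ has denominator
$q\geq2$, then $n_\alpha+n_{1-\alpha}=\sum_{q\mid N}Z_N$. These sums
determine the $Z_N$ by descending induction.
\end{proof}

Put $S(s)=\sum_\alpha n_\alpha\sin(2\pi s\alpha)$ for $s\geq1$, and
\[
R(N,N')=\sum_{l\bmod N}\saw{lN'/N}\sin(2\pi sl/N).
\]
The terms $\delta_v/2-1$ in \eqref{nalpha} are invariant under
$\alpha\mapsto1-\alpha$, and $R(1,N')=0$. Therefore
\[
S(s)=\sum_{e=(v,w)}\big(R(N_v,N_w)+R(N_w,N_v)\big).
\]
Eisenstein's formula \cite[Ch.~2]{rg} states that, for $l\in\Z$,
\[
\saw{l/N}=-\frac1{2N}\sum_{j=1}^{N-1}\cot\frac{\pi j}{N}
\sin\frac{2\pi jl}{N}.
\]
By orthogonality and the partial fraction expansion of the cotangent,
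\[
R(N,N')=-\frac12\sum_{\substack{0<j<N\\ jN'\equiv s\ (N)}}
\cot\frac{\pi j}{N}
=-\frac1{2\pi}\sum_{\substack{iN+jN'=s\\ j\neq0}}\frac Nj .
\]
The last series runs over an arithmetic progression and is summed
symmetrically. Its value does not depend on the chosen centre.

Now add $R(N',N)$. For $ij\neq0$ we have $N/j+N'/i=s/(ij)$. A solution
with $i=0$ or with $j=0$ contributes $NN'/s$. Writing $[\,\cdot\,]$ for
the indicator of a condition, we obtain
\[
-2\pi s\big(R(N,N')+R(N',N)\big)
=s^2\sum_{\substack{iN+jN'=s\\ ij\neq0}}\frac1{ij}
+NN'\big([N\mid s]+[N'\mid s]\big),
\]
and this series converges absolutely. Group its terms according to
$\gcd(i,j)$. The right-hand side becomes
\[
\sum_{t\mid s}\Big(t^2
\sum_{\substack{iN+jN'=t,\ ij\neq0\\ \gcd(i,j)=1}}\frac1{ij}
+NN'\big([N=t]+[N'=t]\big)\Big).
\]
Sum over the edges and apply M\"obius inversion. Since
$\sum_{w\sim v}N_w=-N_vE_v^2$ at every exceptional vertex, the stated
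formula follows.

If $2\leq t<m$, there is no vertex with $N_v=t$. Moreover $N_v+N_w>t$
on every edge, so all the products $ij$ in the formula are negative. An
edge ending in an arrow has the solution $(1,t-N_v)$. Hence $L(t)>0$.
\qed

\subsection{Proof of Theorem \ref{INT}}

Let $M_e$ be the sum of the multiplicities of the branches whose arrows
lie beyond $e$. All these branches have the same tangent line. The edges
at the root correspond to the tangent lines, and for them $M_e$ is the
multiplicity of the line in the tangent cone. Every centre of a blow-up
lies on the strict transform, so $N_v>m$ for exceptional $v\neq o$. Thus
\begin{equation}\label{first}
Z_N=0\quad(N<m),\qquad Z_m+2=\text{the number of tangent lines}.
\end{equation}
Let $\lambda_v$ denote the log discrepancy of an exceptional curve
$E_v$. We have $\lambda_o=2$, and $\lambda_v\geq3$ otherwise.

\begin{lem}\label{tree}
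\
\begin{enumerate}
\item $c_ek_e=M_e$. In particular $k_e\geq0$, and $I_e$ is empty exactly
when $k_e=0$.
\item Let $e$ be the edge entering an exceptional vertex $v\neq o$.
Either every edge $e'$ at $v$ has $c_{e'}=\beta_v$, or else
$c_e<\beta_v$, exactly one edge $e'$ leaving $v$ has $c_{e'}=c_e$, and
the other edges leaving $v$ have $c_{e'}=\beta_v$.
\item If both ends of $e=(v,w)$ are exceptional, then
\[
\frac{N_w}{\beta_w}-\frac{N_v}{\beta_v}
=k_e\Big(\frac{\lambda_w}{\beta_w}-\frac{\lambda_v}{\beta_v}\Big),
\qquad \frac{\lambda_w}{\beta_w}>\frac{\lambda_v}{\beta_v}.
\]
\item There are no strands at levels $z<m$. For $z\geq m$, the strands
at level $z$ have disjoint sets of branches beyond them, so that
$\sum k_e\leq\sum M_e\leq m$. Their number is
\[
\sigma(z)=2+\sum_{N\leq z}Z_N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
At an exceptional vertex $v$ we have $\sum_{w\sim v}N_w=-N_vE_v^2$ and
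$\sum_{w\sim v}\beta_w+[v=o]=-\beta_vE_v^2$. Hence, for $v\neq o$, the
number $c_ek_e$ of the entering edge is the sum of those of the leaving
edges. If $e=(v,w)$ ends in an arrow, then $c_ek_e=\beta_v$ is the
multiplicity of that branch. This proves (1).

Blowing up a point that lies on a single exceptional curve $E_v$ creates
a leaf $w$ with $\beta_w=\beta_v$ and $\lambda_w=\lambda_v+1$. Blowing
up the intersection of two exceptional curves subdivides their edge. The
values of $\beta$ and $\lambda$ at the new vertex are then the sums of
those at the two ends, and both new edges inherit $c_e$. An edge from
$v$ to an arrow has $c_e=\beta_v$. Induction gives (2), and also
$\beta_v\lambda_w-\beta_w\lambda_v=c_e$, which implies (3).

By (2), $c_e$ does not decrease along an oriented path. The endpoint of
$I_e$ at a vertex $v$ is $c_eN_v/\beta_v$. The intervals along such a
path are therefore disjoint and increasing, and they start at $m$. This
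proves the first two assertions of (4). To count the strands, count the
intervals that begin and end at each vertex. At the root, $\delta_o$
intervals begin at level $m$. At any other exceptional vertex, (2) shows
that the net change is $\delta_v-2$ and that it occurs at level $N_v$.
\end{proof}

Fix $2\leq t\leq m$ and an edge $e=(v,w)$, and omit the subscript $e$.
If $k=0$, then $(N_v,N_w)=d(p,q)$. The edges at the root have positive
weight, so $d=N_v/p>m$ and $P(t)$ is empty.

Assume $k>0$. Then $(i,j)\mapsto h=ip+jq$ is a bijection from $P(t)$ to
$H(t)$. Take $(i,j)\in P(t)$ with $ij\neq0$. Since $N_v+N_w>t$, we have
$ij<0$. If $q>0$, the interval $I$ has length $k/(pq)$, and $hz-t$ takes
the values $-jk/p$ and $ik/q$ at its ends. These have the same sign, and
so
\begin{equation}\label{edge}
-\frac1{ij}=k\int_I\frac{dz}{(hz-t)^2}
=\frac kt\int_{t/\tau\in I}\omega_h\,d\tau .
\end{equation}
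If $q=0$, then $h=i$ and $hN_v-t=-j$, and \eqref{edge} holds as well.

For $t<m$ no element of $P(t)$ has $ij=0$, and Theorem \ref{TRACE} gives
the first formula. For $t=m$ the only such elements are the pairs
$(1,0)$ on the edges $e=(o,w)$, and they correspond to $h=1$. The
weights of these edges add up to $m$, and
\[
\frac{k_e}{m}\int_{\substack{0<\tau<1\\ m/\tau\notin I_e}}
\omega_1\,d\tau=\beta_w .
\]
Therefore
\[
L(m)=E_o^2+\sum_{w\sim o}\beta_w+\int_0^1(\Phi_{f,m}-\omega_1)\,d\tau.
\]
Since $E_o^2+\sum_{w\sim o}\beta_w=-1$, the proof is complete. \qed

\subsection{Proof of Proposition \ref{EX}}

The multiplicity of $1$ in the spectrum is the number of branches minus
one. With \eqref{nalpha}, we find the following spectral numbers in
$(0,1]$:
\[
\begin{array}{c|l}
B_{2,0}&1\\
B_{2,2}&1/2,\ 2/3,\ 3/4,\ 5/6,\ 1,\ 1,\ 1\\
B_{3,0}&2/3,\ 1,\ 1\\
B_{4,0}&1/2,\ 3/4,\ 3/4,\ 1,\ 1,\ 1\\
B_{0,3}&1/2,\ 2/3,\ 5/6,\ 5/6,\ 1,\ 1
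\end{array}
\]
Statement (1) follows by symmetry. For both germs in (2), A'Campo's
formula gives the characteristic polynomial
$(T-1)\prod_N(T^N-1)^{Z_N}=(T-1)(T^{48}-1)/(T^8-1)$.

For (3), note that vertices of valence two contribute nothing to
\eqref{nalpha}. Record each of the other exceptional vertices as
$(N_v;N_w,\ldots)$, where $w$ runs over its neighbours. Both germs have
$(8;16)$, $(17;34)$ and $(34;16,17,1)$. In addition, the first has
$(16;6,8,1,1)$, while the second has $(16;6,8,34)$ and $(16;14,1,1)$.
Since $14\equiv-34\pmod{16}$, the two sums \eqref{nalpha} agree. The
branches of the first germ have semigroups $\langle2,13\rangle$,
$\langle2,3\rangle$ and $\langle2,3\rangle$. The second has two smooth
branches and one with semigroup $\langle4,6,13\rangle$. \qed

\subsection{Proof of Theorem \ref{MAIN}}

We first describe the sets $H_e(t)$.

\begin{lem}\label{arith}
Let $k_e>0$ and $t\geq2$. The set $H=H_e(t)$ is empty unless
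$d_e\mid t$, and it contains $0$ if and only if $k_e=t$. Suppose that
$d_e\mid t$, and consider the integers $r=k_e/d_e$ and $K=t/d_e$.
\begin{enumerate}
\item $H$ lies in one residue class modulo $r$. If $r=2$, this is the
class of $K$.
\item A prime that divides $K$ but not $r$ divides no element of $H$.
\item If $k_e=1$, then $H$ is the set of integers prime to $t$. If
$k_e=2$, $d_e=1$ and $t$ is odd, then $\pm1\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
The coprime solutions of $ip_e+jq_e=0$ are $\pm(-q_e,p_e)$. This gives
the assertion about $0$. An integer $h$ belongs to $H$ exactly when
$(h,K)$ is a primitive vector of the lattice $\Lambda$ spanned by
$(p_e,N_v/d_e)$ and $(q_e,N_w/d_e)$. This lattice has index $r$ in
$\Z^2$ and projects onto both factors. For $r=2$ it is therefore the
lattice of pairs with equal parity. This proves (1) and (3). If a prime
$\ell\nmid r$ divides $h$ and $K$, then $(h,K)/\ell\in\Lambda$, which
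proves (2).
\end{proof}

For $r\geq2$, put $T_r(\tau)=\sum_{l\neq0}(lr-\tau)^{-2}$. This function
is even and convex on $[-1,1]$, hence increasing on $[0,1]$. It
decreases with $r$, and so does $r^2T_r(1)$. We shall use repeatedly
that
\begin{equation}\label{csc}
\omega(h+r\Z)=\frac{(\pi/r)^2}{\sin^2(\pi(h-\tau)/r)}.
\end{equation}
It gives $T_2(1)=\pi^2/4-1$, $T_3(1)=4\pi^2/27-1$ and
$T_4(1)=\pi^2/8-1$. On $[0,1]$ we thus have
\[
T_2<1.47,\qquad 3T_3<1.39,\qquad rT_r<0.94\quad(r\geq4).
\]
If $0\notin H$ and $H$ lies in one class modulo $r\geq2$, then
\begin{equation}\label{class}
\omega(H)\leq\omega(1+r\Z)=\omega_1+T_r(1-\tau).
\end{equation}
Indeed, for a non-zero class this follows from \eqref{csc}, because the
distance from $h-\tau$ to $r\Z$ is at least $1-\tau$. For the zero
class, use $T_2(\tau)<\pi^2/4\leq\omega(1+2\Z)$ when $r=2$, and
$T_r(\tau)<1<\omega_1$ when $r\geq3$.

Finally, set
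\[
V=\omega(\Z\setminus\{0,1\})=T_2(\tau)+T_2(1-\tau),\qquad
U=2T_2(1-\tau).
\]
The function $V$ is convex and symmetric about $1/2$, so
\[
1.86<\pi^2-8\leq V\leq\pi^2/3-1<2.29 .
\]
On $(0,1/2]$ we have $V\leq U<3$, and on $[1/2,1)$ we have
$U\leq\pi^2-8\leq V$. Integrating \eqref{csc} gives
\begin{equation}\label{ints}
\int_0^1T_2\,d\tau=\int_{1/2}^1V\,d\tau=1,\qquad
\int_0^{1/2}U\,d\tau=\pi-2 .
\end{equation}

By \eqref{first} and Lemma \ref{spec}, it suffices to prove the equality
of the multiplicities. From now on, suppose that $f$ and $g$ are
isospectral germs of multiplicities $m<n$. Write $\Phi_f=\Phi_{f,m}$ and
$\Phi_g=\Phi_{g,m}$.

\begin{lem}\label{red}
The germ $f$ has exactly two tangent lines. Their multiplicities $a$ and
$b$ are different, say $a>b$, and $n<2a$. The germ $f$ has two strands
at each level in $[m,n)$, and the two germs have equally many strands at
each level $z\geq n$. Furthermore,
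\begin{equation}\label{key}
\int_0^1(\Phi_f-\Phi_g-\omega_1)\,d\tau=1 .
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{first} to $g$ gives $Z_N=0$ for $N<n$. Hence $f$ has two
tangent lines, of multiplicities $a\geq b$ with $a+b=m$. The assertions
on strands follow from Lemma \ref{tree}(4), and \eqref{key} follows from
Theorem \ref{INT}.

Every edge of the tree of $f$ has weight at most $a$. Summing Lemma
\ref{tree}(3) from the root to an exceptional vertex $v$, we get
\[
N_v\leq a\lambda_v-(a-b)\beta_v .
\]
The log canonical threshold of $g$ is at most $2/n<1$. It is therefore
the least $\alpha$ with $n_\alpha>0$, and it coincides with the log
canonical threshold $\min_v\lambda_v/N_v$ of $f$. So $n\leq2a$, with
strict inequality if $a>b$. Since $a+b<n\leq2a$, we do have $a>b$.
\end{proof}

We now derive a contradiction in each of the three cases.

\medskip\noindent\textbf{Case (a).}
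We use the following classical description of the monodromy (see
\cite{ste} and \cite[\S14]{en}). Given $q>1$, call an edge \emph{marked}
if $q\mid d_e$, and call a vertex \emph{full} if all its edges are
marked. Then the number of Jordan blocks of size two for a given
eigenvalue of order $q$ is the number of marked edges minus the number
of full vertices.

\begin{lem}\label{finite}
If a germ has finite monodromy and there are arrows on both sides of an
edge $e$, then $d_e=1$.
\end{lem}

\begin{proof}
Suppose that $q=d_e>1$. Each connected component of the forest of marked
edges contributes to the above count its number of non-full vertices
minus one. Edges ending in arrows are not marked. So every component has
a non-full vertex, and the component of $e$ has one on each side of $e$.
The count is therefore positive, which is impossible for a monodromy of
finite order.
\end{proof}

Since $f$ has two tangent lines, all its strands satisfy $d_e=1$ and
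$k_e<m$. In particular $0\notin H_e(m)$.

Suppose first that $m$ is even. For a strand of weight one, $H_e(m)$
consists of odd integers. Together with \eqref{class}, this gives
$\omega(H_e(m))\leq\omega_1+T_2(1-\tau)$ for every strand of $f$. Hence
$\Phi_f-\omega_1\leq T_2(1-\tau)$. As $\int_0^1\Phi_g\,d\tau=L(m)>0$,
the equalities \eqref{ints} and \eqref{key} are incompatible.

Suppose now that $m$ is odd. Lemma \ref{red} gives $m<n\leq2m-3$, so
$m\geq5$ and $\tau_0:=m/n>1/2$. Summing over the strands of $f$ at level
$m/\tau$, we have
\begin{equation}\label{split}
m(\Phi_f-\omega_1)=\sum_ek_e\big(\omega(H_e(m))-\omega_1\big)
-\Big(m-\sum_ek_e\Big)\omega_1 .
\end{equation}
By \eqref{class}, a term of the first sum is at most $V$, $U$, $1.39$ or
$0.94$, according as $k_e=1$, $k_e=2$, $k_e=3$ or $k_e\geq4$. In every
case it is at most $W:=\max(U,V)<3$.

Let $\tau<\tau_0$, and let $\sigma$ be the common number of strands at
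level $m/\tau$. We claim that
\[
m\Phi_g\geq\max(0,3\sigma-n).
\]
This is clear for $\sigma\leq1$. If $\sigma\geq2$, Lemma \ref{finite}
applies to all these strands of $g$. Their weights add up to at most
$n$, so at least $(3\sigma-n)/2$ of them have weight one or two. By
Lemma \ref{arith}(3), each of those contributes at least
$\omega_1+\omega_{-1}\geq2$ to $m\Phi_g$. This proves the claim.
Consequently,
\[
m(\Phi_f-\Phi_g-\omega_1)\leq\sigma W-\max(0,3\sigma-n)\leq\frac n3\,W .
\]
Since $V$ is increasing on $[1/2,1)$, \eqref{ints} gives
$\int_0^{\tau_0}W\,d\tau\leq\pi-2+2(\tau_0-1/2)$. The part of the
integral \eqref{key} over $(0,\tau_0)$ is thus at most
\[
\frac23+\frac{\pi-3}{3\tau_0}<0.77 .
\]

Let $\tau>\tau_0$. Then $\Phi_g=0$, $\omega_1>4$, and $f$ has two
strands, of weights $k\leq k'$. If $k+k'<m$, then \eqref{split} is less
than $2\cdot2.29-4$. If $k+k'=m\geq5$, it is less than $2.29+0.94$,
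$1.87+1.39$ or $2\cdot1.39$, according as $k=1$, $k=2$ or $k\geq3$. All
these numbers are less than $3.3$. The remaining part of the integral is
therefore at most
\[
\frac{3.3\,(1-\tau_0)}{m}\leq3.3\,\frac{m-3}{m(2m-3)}
\leq3.3\cdot\frac2{35}<0.19 .
\]
As $0.77+0.19<1$, this contradicts \eqref{key}.

\medskip\noindent\textbf{Case (b).}
Here we need a sharp bound for the contribution of two strands. Put
$F(\theta)=(\pi/6)^2/\sin^2(\pi\theta/6)$ and
\begin{align*}
A&=\omega(\pm1+6\Z)=F(1-\tau)+F(1+\tau),\\
B&=\omega(\pm2+6\Z)=F(2-\tau)+F(2+\tau),\\
C&=\omega(3+6\Z)=F(3-\tau),\qquad\qquad \Psi=A+B/3 .
\end{align*}
The function $F$ is convex on $(0,6)$, and we have
\[
A\geq\frac{2\pi^2}{9}>2.19,\qquad
\frac{2\pi^2}{27}\leq B\leq T_2(\tau)<1.47,\qquad
C\leq\frac{\pi^2}{27},\qquad T_3(\tau)<\frac23B .
\]
Moreover,
\begin{equation}\label{psi}
\int_0^1(\Psi-\omega_1)\,d\tau
=1-\frac\pi6\cot\frac\pi3+\frac\pi{18}\cot\frac\pi6=1 .
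\end{equation}

\begin{lem}\label{pair}
Consider any germ of multiplicity $m$ with two tangent lines of
different multiplicities, and a set of at most two of its strands at
level $m/\tau$. The sum of the numbers $\psi_e=(k_e/m)\,\omega(H_e(m))$
over this set is at most $\Psi$. It is at most $\Psi-0.06$, unless the
set consists of two strands of weights $m/3$ and $2m/3$.
\end{lem}

\begin{proof}
Put $\kappa=k_e/m<1$, and note that $0\notin H=H_e(m)$. When $H$ is not
empty, $\kappa=r/K$ in the notation of Lemma \ref{arith}. We distinguish
four types of strands.

\emph{Type I: $r=1$ and $K$ is odd.} Then $\kappa\leq1/3$ and
$\psi_e\leq\kappa A+B/3$. For $K=3$ this holds because $H$ contains no
multiple of $3$. For $K\geq5$ it holds because
$\omega(H)\leq A+B+T_3(\tau)\leq A+5B/3$.

\emph{Type II: $r=1$ and $K$ is even, or $r=2$ and $K\geq5$ is odd.}
Then $\kappa=1/2$ or $\kappa\leq2/5$. The elements of $H$ are odd, so
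$\psi_e\leq\kappa(A+C)$.

\emph{Type III: $r=2$ and $K=3$.} Then $\kappa=2/3$. The elements of $H$
are prime to $6$, so $\psi_e\leq\kappa A$.

\emph{Type IV: all other strands.} Then
$\psi_e\leq\kappa(A-\pi^2/108)$. This is clear if $H$ is empty. If $r=2$
and $K$ is even, then $\omega(H)\leq T_2(\tau)<1.47$. If $r\geq3$, then
\eqref{class} and the convexity of $F$ give
\[
\omega(H)\leq\omega(1+3\Z)=A-F(1+\tau)+F(2+\tau)
\leq A-F(2)+F(3)=A-\frac{\pi^2}{108}.
\]

Treat a missing strand as one of type IV with $\kappa=0$. The two values
of $\kappa$ add up to at most $1$. They are not both $1/2$, since the
tangent multiplicities are different. The sum of the $\psi_e$ is then
bounded as follows.
\[
\begin{array}{l|l}
\text{no type I, at most one type II}&A+C/2\leq\Psi-\pi^2/162\\
\text{II and II}&\tfrac9{10}(A+C)\leq\Psi-0.1\\
\text{I and I}&\tfrac23(A+B)\leq\Psi-0.2\\
\text{I and II}&\tfrac56A+B/3+C/2\leq\Psi-0.1\\
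\text{I and IV}&\Psi-\tfrac23\cdot\pi^2/108=\Psi-\pi^2/162\\
\text{I with $K\geq5$, and III}&\Psi-\tfrac2{15}A\\
\text{I with $K=3$, and III}&\Psi
\end{array}
\]
Since $\pi^2/162>0.06$, the lemma follows.
\end{proof}

Under hypothesis (b), each of the two germs has at most two strands of
weight greater than one at any level. Indeed, a non-degenerate germ is
resolved by a toric modification, so its exceptional vertices form a
chain. This chain is the union of at most two oriented paths, and all
the other edges end in arrows. In the other alternative, both germs have
at most two branches, because the number of branches is
$2+\sum_NZ_N$. They then have at most two strands at any level.

All the strands of weight one have the same set $H_e(m)$, by Lemma
\ref{arith}(3). Consider a level $m/\tau\geq n$ with $\sigma\geq2$
strands. Each germ has at least $\sigma-2$ strands of weight one, and
these cancel in $\Phi_f-\Phi_g$. At every other level, $f$ has at most
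two strands. Lemma \ref{pair} therefore gives $\Phi_f-\Phi_g\leq\Psi$
throughout $(0,1)$. For small $\tau$ all the strands end in arrows, and
then $\Phi_f-\Phi_g=0<\Psi$. By \eqref{psi}, this contradicts
\eqref{key}.

\medskip\noindent\textbf{Case (c).}
We use the second assertion of Lemma \ref{pair}.

\begin{lem}\label{long}
Consider any germ of multiplicity $m$.
\begin{enumerate}
\item If $2\leq t<m$ and no edge has weight $t$, then
$L(t)\leq2.29+m/(m-t)$.
\item Suppose that the germ has two tangent lines, of multiplicities
$a>b$, that $\sigma(z)\leq2$ for $m\leq z\leq300m$, and that
$L(m)\geq0$. Then $a=2b$ and $L(a)\geq13.5$. Moreover, there are two
oriented paths from the root whose edges have $c_e=1$ and weights $a$
and $b$, respectively, and the intervals of each path cover $[m,10m]$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $0\notin H_e(t)$ for all $e$. The integrand in Theorem
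\ref{INT} is thus at most $(m/t)(V+\omega_1)$, and it vanishes for
$\tau>t/m$. Integration gives the bound.

For (2), note that at every level the sum of all the $\psi_e$ is at most
\[
\omega(\Z\setminus\{0\})=\Psi+\tfrac23B+T_3(\tau)<\Psi+1.5 .
\]
Suppose that no level in $[10m,300m]$ had two strands of weights $2m/3$
and $m/3$. Then Theorem \ref{INT}, Lemma \ref{pair} and \eqref{psi}
would give
\[
L(m)\leq\frac{1.5}{300}-0.06\Big(\frac1{10}-\frac1{300}\Big)<0 .
\]
So such a level exists. By Lemma \ref{tree}, its two strands have
$c_e=1$, and every branch lies beyond one of them. Hence $a=2m/3$ and
$b=m/3$. Along the paths from the root through these strands, $c_e=1$
and $M_e$ is constant, and consecutive intervals are adjacent. On the
path of weight $a$ we have $0\in H_e(a)$. Therefore
\[
L(a)\geq\int_{a/(10m)}^{a/m}\omega_0\,d\tau=\frac{9m}{a}=13.5 .
\qedhere
\]
\end{proof}

Hypothesis (c) gives $Z_N\leq0$ for $N\leq400m$. Both germs thus have at
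most two strands at each level $z\leq400m$. Since $L(m)>0$ by Theorem
\ref{TRACE} applied to $g$, Lemma \ref{long}(2) applies to $f$. Together
with Lemma \ref{red}, it yields
\[
a=2b,\qquad m=3b<n<4b,\qquad L(a)\geq13.5 .
\]

We claim that $N_v>n$ for every exceptional vertex $v\neq o$ of the tree
of $f$. Suppose that $N_v\leq n$. As $N_v\geq m\beta_v$, we get
$\beta_v=1$, and so $c_e=1$ along the path from $o$ to $v$. Let $u$ be
the last vertex that this path shares with one of the two paths of Lemma
\ref{long}(2). We have $u\neq o$, because $\delta_o=2$. The path of that
lemma continues beyond $u$, because $N_u/\beta_u\leq N_v<10m$. If
$u\neq v$, two edges with $c_e=1$ leave $u$, and Lemma \ref{tree}(2)
gives $\beta_u=1$. In either case $\beta_u=1$ and $N_u\leq n$. But Lemma
\ref{tree}(3) gives
\[
N_u\geq m+b(\lambda_u-2)\geq4b>n .
\]
This proves the claim.

No arrow is attached to the root of this tree, since $3b<n<4b$ forces
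$b\geq2$. So each of its edges has an end with $N_v>n$, and no vertex
has $N_v=n$. It follows that $Z_n=0$ and, by Theorem \ref{TRACE}, that
$L(n)\geq0$. By \eqref{first}, $g$ has two tangent lines.

Since $n/(n-a)<3$ and $L(a)\geq13.5$, Lemma \ref{long}(1) shows that $g$
has an edge of weight $a>n/2$. Its tangent multiplicities are therefore
different. As $300n<400m$, Lemma \ref{long}(2) applies to $g$. It shows
that $a'=2n/3$ is an integer and that $L(a')\geq13.5$. On the other hand
$a<a'<8m/9$, so $f$ has no edge of weight $a'$. Lemma \ref{long}(1)
applied to $f$ now gives $L(a')<2.29+9$. This contradiction completes
the proof of Theorem \ref{MAIN}. \qed

\begin{thebibliography}{99}
\footnotesize
\bibitem{ac} N. A'Campo, La fonction z\^eta d'une monodromie,
\emph{Comment. Math. Helv.} \textbf{50} (1975), 233--248.
\bibitem{bor} M. Borodzik, A rho-invariant of iterated torus knots,
arXiv:0906.3660.
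\bibitem{bs} M. Borodzik, J. Sosnowska, The average signature of graph
links, arXiv:1305.1531.
\bibitem{bu} N. Budur, On Hodge spectrum and multiplier ideals,
\emph{Math. Ann.} \textbf{327} (2003), 257--270.
\bibitem{dm} Ph. Du Bois, F. Michel, The integral Seifert form does not
determine the topology of plane curve germs, \emph{J. Algebraic Geom.}
\textbf{3} (1994), 1--38.
\bibitem{en} D. Eisenbud, W. Neumann, ``Three-dimensional link theory
and invariants of plane curve singularities'', Ann. of Math. Studies
110, Princeton Univ. Press (1985).
\bibitem{fj} C. Favre, M. Jonsson, ``The valuative tree'', Lecture Notes
in Math. 1853, Springer (2004).
\bibitem{ja} T. J\"arvilehto, Jumping numbers of a simple complete ideal
in a two-dimensional regular local ring, \emph{Mem. Amer. Math. Soc.}
\textbf{214} (2011), no.~1009.
\bibitem{ker} D. Kerner, Recombination formulae for the spectrum of
curve singularities and some applications, arXiv:1403.5789.
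\bibitem{la} R. Lazarsfeld, ``Positivity in algebraic geometry II'',
Springer (2004).
\bibitem{oai} OpenAI, Ambiently homeomorphic isolated hypersurface germs
in $\C^4$ with multiplicities four and five, preprint (2026),
github.com/openai/math.
\bibitem{rg} H. Rademacher, E. Grosswald, ``Dedekind sums'', Carus Math.
Monographs 16, Math. Assoc. America (1972).
\bibitem{sai} M. Saito, Exponents of an irreducible plane curve
singularity, arXiv:math/0009133.
\bibitem{sss} R. Schrauwen, J. Steenbrink, J. Stevens, Spectral pairs
and the topology of curve singularities, \emph{Proc. Sympos. Pure Math.}
\textbf{53} (1991), 305--328.
\bibitem{ste} J.H.M. Steenbrink, Mixed Hodge structure on the vanishing
cohomology, in ``Real and complex singularities, Oslo 1976'', Sijthoff
and Noordhoff (1977), 525--563.
\bibitem{tuc} K. Tucker, Jumping numbers on algebraic surfaces with
rational singularities, \emph{Trans. Amer. Math. Soc.} \textbf{362}
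(2010), 3223--3241.
\end{thebibliography}
\end{document}
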